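\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OP}{\operatorname}
\newcommand{\act}{\mathfrak{a}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[A short proof of the stable Morse bound]{A short proof of the stable Morse bound on symplectically aspherical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Dimitroglou Rizell and Golovko: a closed relatively spin Lagrangian submanifold on whose discs the area and the Maslov class vanish meets a transverse Hamiltonian image of itself in at least its stable Morse number of points. The invariance of the simple homotopy type of the Floer complex is obtained from one explicit triangular matrix, which conjugates a twisted differential to the untwisted one.
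\end{abstract}

\maketitle

\section{Introduction}

Arnold's conjectures compare the fixed points of a Hamiltonian diffeomorphism, and the intersection points of a Lagrangian submanifold with a Hamiltonian image of itself, with the critical points of a function. For non-degenerate fixed points the prediction is the following.

\begin{conj}[{\cite[Appendix 9]{Arnold}}]
\label{conj}
A non-degenerate Hamiltonian diffeomorphism of a closed symplectic manifold $X$ has at least as many fixed points as some Morse function on $X$ has critical points.
\end{conj}

If one also admits functions on $X\times\R^k$ that are almost quadratic at infinity, the conjectured bound weakens to the \emph{stable Morse number} $\OP{stabMorse}(X)$; see Section \ref{sec:morse}. In the aspherical case this bound follows from a theorem of Dimitroglou Rizell and Golovko. Our purpose is to give a simpler proof of their theorem.

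\begin{thm}[\cite{DRG}]
\label{thm:main}
Let $(X,\omega)$ be a symplectic manifold with bounded geometry at infinity, and let $L\subset X$ be a closed relatively spin Lagrangian submanifold. Suppose that $\omega$ and the Maslov class vanish on $\pi_2(X,L)$. If $\phi$ is a Hamiltonian diffeomorphism with $\phi(L)$ transverse to $L$, then
\[ \#\bigl(L\cap\phi(L)\bigr)\ge\OP{stabMorse}(L). \]
\end{thm}

\begin{cor}[\cite{DRG,Poder}]
\label{cor:main}
If $(X,\omega)$ is closed and both $\omega$ and $c_1$ vanish on $\pi_2(X)$, then every non-degenerate Hamiltonian diffeomorphism of $X$ has at least $\OP{stabMorse}(X)$ fixed points.
\end{cor}

The difficulty is to show that the Floer complex over $\Z[\pi_1(L)]$ has the \emph{simple} homotopy type of the Morse complex. We do this by comparing it with ordinary Floer theory over $\Z$.

Consider the cone of the continuation map between two nearby Hamiltonians. It has a differential $\partial$ over $\Z[\pi_1(L)]$, and a second differential $\bar\partial$ obtained by replacing every group element by $1$. Under a mild condition on the Hamiltonians, the two differ only by strips whose energy is at least some $\hbar>0$. Ordinary Floer theory provides a contraction $h$ of $\bar\partial$ that lowers the action by much less than $\hbar$. Therefore
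\begin{equation}
\label{eq:T}
T:=\partial h+h\bar\partial=1+(\partial-\bar\partial)h
\end{equation}
is unitriangular with respect to the action. It also satisfies $\partial T=T\bar\partial$. So a triangular change of basis turns the cone into an acyclic complex of integer matrices, and such a complex is simply homotopy equivalent to zero.

The mild condition is that the universal cover of $L$ be trivial near the starting points of the Hamiltonian chords. It is easy to maintain along a path, by changing the Hamiltonian in one small ball at a time.

\section{Background and previous results}

\subsection{The stable Morse number}
\label{sec:morse}
Let $L$ be a closed manifold. A function $F\colon L\times\R^k\to\R$ is \emph{almost quadratic at infinity} if $dF-dQ$ is bounded for some non-degenerate quadratic form $Q$ on $\R^k$. The number $\OP{stabMorse}(L)$ is the least number of critical points of a Morse function of this kind, over all $k\ge0$.

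Adding a non-degenerate quadratic form in new variables does not change the number of critical points. Hence $\OP{stabMorse}(L)$ is at most the sum of the stable Morse numbers of the components of $L$, and it suffices to prove Theorem \ref{thm:main} for connected $L$. From now on $L$ is connected, with universal cover $\widetilde L$, and
\[ \pi:=\pi_1(L),\qquad \Lambda:=\Z[\pi]. \]

\subsection{Conventions from symplectic geometry}
A Hamiltonian is a smooth function $H\colon[0,1]\times X\to\R$. Its flow $\phi^t_H$ is generated by the vector field defined by $i_{X_{H_t}}\omega=-dH_t$. A \emph{chord} of $H$ is a flow line $x\colon[0,1]\to X$ with both ends on $L$. The starting points of the chords form the compact set
\[ Z(H):=L\cap(\phi^1_H)^{-1}(L). \]
We call $H$ \emph{non-degenerate} if $\phi^1_H(L)$ is transverse to $L$.

Since $L$ is compact, we may cut off the Hamiltonian that generates $\phi$ without changing $\phi(L)$. Fix a compact neighbourhood $X_0$ of $L$ containing its support, and a tame almost complex structure $J_\infty$ of bounded geometry. Let $\cH$ be the space of Hamiltonians supported in $X_0$. A \emph{datum} is a pair $D=(H,J)$, where $H\in\cH$ and $J=(J_t)_{t\in[0,1]}$ is a family of tame almost complex structures equal to $J_\infty$ outside $X_0$. All spaces carry the $C^\infty$-topology. The non-degenerate Hamiltonians are open and dense in $\cH$, and the space of families $J$ is path connected.

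\subsection{Previous results}
Laudenbach--Sikorav \cite{LS} proved Theorem \ref{thm:main} for the zero section of a cotangent bundle, and the exact case is treated in \cite{DRGReeb}. The general proof in \cite{DRG} rests on Sullivan's bifurcation analysis \cite{Sullivan} and on Damian's realisation of complexes by stable Morse functions \cite{Damian}. According to the recent preprint \cite{OpenAI}, the bound of Corollary \ref{cor:main} can fail without asphericity, and with it Conjecture \ref{conj}.

The work closest to ours is that of Abouzaid--Kragh \cite{AK} on exact Lagrangians and of P\"oder Balkest\aa hl \cite{Poder} on periodic orbits; see also Kim \cite{Kim}. They replace bifurcation analysis by an action argument. One chooses a generic path of Hamiltonians with controlled degenerations and cuts it into short steps. In each step one filters by gaps in the action spectrum and splits the graded pieces into local complexes, one for each possibly degenerate orbit. One then shows that these are defined over $\Z$, and concludes with the filtration and composition formulas for Whitehead torsion.

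From these papers we take the use of short steps, and the observation that strips of small energy do not see the fundamental group. In particular, Lemma \ref{lem:energy} is proved by the same compactness argument as in \cite{Poder}. The rest of their scheme is replaced by \eqref{eq:T} and by Banyaga's fragmentation \cite{Banyaga}. We need no genericity for paths of Hamiltonians, no gaps in the spectrum, no local complexes and no calculus of torsion. Our chords need not even be isolated.

Formula \eqref{eq:T} is the acyclic case of homological perturbation \cite{Brown}. Playing a small Hofer norm against an energy threshold goes back to Chekanov \cite{Chekanov}, and the principle that small homotopy equivalences are simple is familiar from controlled topology \cite{Ferry}. A related passage from small filtered equivalences to simple ones appears in \cite{DRS}.

We quote only the standard Floer theory listed in Section \ref{sec:floer} and the standard handle moves. Damian's realisation step is proved in Section \ref{sec:handles} in the form that we need.

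\section{A criterion for simple homotopy equivalence}
\label{sec:algebra}

A \emph{based complex} is a $\Z$-graded chain complex of free $\Lambda$-modules with a finite, unordered, homogeneous basis. We write $C\sim C'$ if $C$ and $C'$ are related by finitely many of Whitehead's moves \cite{Whitehead}:
\begin{enumerate}
\item[(M1)] replace a basis element $e$ by $\pm ge$, where $g\in\pi$;
\item[(M2)] replace $e$ by $e\pm ge'$, where $e'\ne e$ is a basis element of the same degree;
\item[(M3)] add or delete a \emph{pair}, that is, a direct summand with basis $\{e,de\}$.
\end{enumerate}
By Gaussian elimination, a degree-preserving change of basis is a composition of moves (M1) and (M2) if its matrix is unitriangular or lies in $GL_n(\Z)$. Call a based complex \emph{trivial} if (M1) and (M2) turn it into a direct sum of pairs.

The cone of a chain map $\Phi\colon(C,d)\to(C',d')$ is the based complex
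\[ M=C[1]\oplus C',\qquad \partial(b,c)=(-db,\ d'c+\Phi b). \]
We recall the following classical fact with its proof.

\begin{lem}
\label{lem:cone}
If the cone of $\Phi$ is trivial, then $C\sim C'$.
\end{lem}
\begin{proof}
Suppose that $A\subset Y$ is a subcomplex spanned by part of the basis, and that $Y/A$ is trivial. Then $Y\sim A$. Indeed, after (M1) and (M2) the other basis elements come in couples $e,e'$ with $de\in e'+A$. Replacing each $e'$ by $de$ exhibits $Y$ as the direct sum of $A$ and pairs.

Apply this to the mapping cylinder $Y=C\oplus C[1]\oplus C'$, with differential
\[ (a,b,c)\mapsto(da-b,\ -db,\ d'c+\Phi b). \]
The quotient $Y/C$ is the cone of $\Phi$. The quotient $Y/C'$ is trivial as well: for each basis element $e$ of $C$, replace $(e,0)$ by $(-e,-de)$, which is the boundary of $(0,e)$. Thus $C\sim Y\sim C'$.
\end{proof}

For a linear map $A$ between based modules, let $\bar A$ be obtained by replacing every group element in its matrix by $1$. This operation respects sums and products. We call $A$ \emph{integral} if $A=\bar A$. If each basis element $e$ has a weight $\act(e)\in\R$, put
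\[ \nu(A):=\min\{\act(e')-\act(e)\ :\ e'\text{ occurs in }Ae\},\qquad\nu(0):=\infty. \]
Then $\nu(AB)\ge\nu(A)+\nu(B)$ and $\nu(A+B)\ge\min(\nu(A),\nu(B))$.

\begin{prop}
\label{prop:criterion}
Let $\Phi\colon(C,d)\to(C',d')$ be a chain map of based complexes with weights, and let $\delta>0$. Suppose that:
\begin{enumerate}
\item[(a)] there are an integral chain map $\Psi\colon(C',\bar d')\to(C,\bar d)$ and integral chain homotopies $\kappa,\kappa'$ with
\[ 1-\Psi\bar\Phi=\bar d\kappa+\kappa\bar d,\qquad 1-\bar\Phi\Psi=\bar d'\kappa'+\kappa'\bar d', \]
and each of $\bar\Phi,\Psi,\kappa,\kappa'$ has $\nu\ge-\delta$;
\item[(b)] each of $d-\bar d$, $d'-\bar d'$ and $\Phi-\bar\Phi$ has $\nu>3\delta$.
\end{enumerate}
Then $C\sim C'$.
\end{prop}
\begin{proof}
On the cone $(M,\partial)$ define
\[ h_0(b,c):=(\Psi c-\kappa b,\ \kappa'c),\qquad N(b,c):=(0,\ \kappa'\bar\Phi b-\bar\Phi\kappa b). \]
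By (a) we have $\bar\partial h_0+h_0\bar\partial=1+N$. In particular $N$ commutes with $\bar\partial$. Since $N^2=0$, the integral map $h:=h_0(1-N)$ satisfies
\[ \bar\partial h+h\bar\partial=1,\qquad\nu(h)\ge-3\delta. \]
Define $T$ by \eqref{eq:T}. Then $\partial T=\partial h\bar\partial=T\bar\partial$, and (b) gives
\[ \nu(T-1)\ge\nu(\partial-\bar\partial)+\nu(h)>0. \]
So $T\colon(M,\bar\partial)\to(M,\partial)$ is a chain isomorphism, unitriangular when the basis is ordered by weight.

The complex $(M,\bar\partial)$ is obtained by extending scalars from a contractible complex of free abelian groups. After a change of basis over $\Z$ it is therefore a sum of pairs. Applying $T$ shows that $(M,\partial)$ is trivial, and Lemma \ref{lem:cone} finishes the proof.
\end{proof}

\section{The Floer complex of contractible chords and proof of Theorem \ref{thm:main}}

\subsection{The Floer complex with twisted coefficients}
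\label{sec:floer}
A chord $x$ of $H$ is \emph{contractible} if there is a homotopy $v$ from a constant path to $x$ through paths with ends on $L$. Such a chord has an action
\[ \act(x):=\int v^*\omega-\int_0^1H_t(x(t))\,dt \]
and, if $H$ is non-degenerate, a degree in $\Z$ given by its Maslov index. Neither depends on $v$, by the hypothesis on $\pi_2(X,L)$.

A \emph{homotopy} is a smooth path of data $D_s=(H_s,J_s)$, $s\in\R$, equal to $D_\pm$ for $\pm s\ge1$. Its \emph{length} is $\ell:=\int\max|\partial_sH_s|\,ds$. A \emph{strip} for the homotopy is a solution $u\colon\R\times[0,1]\to X$ of
\[ \partial_su+J_{s,t}\bigl(\partial_tu-X_{H_{s,t}}(u)\bigr)=0,\qquad u(s,0),\,u(s,1)\in L, \]
which converges to contractible chords $x_\pm$ as $s\to\pm\infty$. By Stokes' theorem, its energy $E(u):=\iint\omega(\partial_su,J_{s,t}\partial_su)\ge0$ equals $\act(x_+)-\act(x_-)+\iint(\partial_sH_s)(u)$. Hence
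\begin{equation}
\label{eq:energy}
\act(x_+)-\act(x_-)\ge E(u)-\ell.
\end{equation}
Strips of bounded energy stay in a fixed compact set, because $J_\infty$ has bounded geometry \cite{Sikorav}.

For a datum $D=(H,J)$ with $H$ non-degenerate, let $CF(D)$ be the free abelian group on the couples $(x,\tilde q)$, where $x$ is a contractible chord and $\tilde q\in\widetilde L$ lies over $x(0)$. Deck transformations make it a free $\Lambda$-module. Choosing one lift for each chord gives a basis, which we weight by the action. A strip $u$ leads from $(x_-,\tilde q_-)$ to $(x_+,\tilde q_+)$ if $u(\cdot,0)$ lifts to a path from $\tilde q_-$ to $\tilde q_+$.

Call a datum or a homotopy \emph{regular} if the Hamiltonians at its ends are non-degenerate and its strips are cut out transversely. We use the following standard facts \cite{Floer,OhBook}. The signs come from the relative spin structure \cite[Chapter 8]{FOOO}, and the coefficients in $\Lambda$ are as in \cite{Sullivan,DamianCover}.

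\begin{enumerate}
\item[(F1)] If $H$ is non-degenerate, then $D=(H,J)$ is regular for generic $J$. Counting the strips of the constant homotopy that are rigid up to translation then gives a differential $d$ on $CF(D)$, of degree $-1$.
\item[(F2)] A homotopy between regular data can be made regular by an arbitrarily small perturbation fixing its ends. Counting rigid strips then gives a chain map $\Phi\colon CF(D_-)\to CF(D_+)$.
\item[(F3)] The matrices $\bar d$ and $\bar\Phi$ are the ordinary Floer differential and continuation map over $\Z$. If $2\ell<\delta$, they satisfy condition (a) of Proposition \ref{prop:criterion}. This is the usual proof of invariance together with \eqref{eq:energy}: the maps $\Psi,\kappa,\kappa'$ count strips for the reversed homotopy and for deformations of the two concatenations to constant homotopies, and all these can be taken of length less than $\delta$. Compare \cite{Usher}.
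\item[(F4)] There is a regular datum whose Floer complex is the Morse complex $CM(f)$, with coefficients in $\Lambda$, of a Morse function $f$ on $L$. This is Floer's identification of strips with gradient lines for a small multiple of $f$ \cite{FloerWitten}, localised near $L$ as in \cite{Oh}.
\end{enumerate}

\subsection{Thin Hamiltonians}
Call $H\in\cH$ \emph{thin} if the covering $\widetilde L\to L$ has a continuous section over an open neighbourhood of $Z(H)$. This holds whenever $Z(H)$ lies in the union of a finite set and a compact subset of an open disc in $L$, as one sees by taking disjoint neighbourhoods of the compact subset and of the remaining points. In particular, non-degenerate Hamiltonians are thin.

\begin{lem}
\label{lem:path}
Any two non-degenerate Hamiltonians $H,H'\in\cH$ are joined by a path of thin Hamiltonians.
\end{lem}
\begin{proof}
The product $(G\#G')_t:=G_t+G'_t\circ(\phi^t_G)^{-1}$, which generates $\phi^t_G\circ\phi^t_{G'}$, makes $\cH$ a connected topological group. Cover $X_0$ by relatively compact open sets $V_1,\dots,V_m$ such that each $\overline{V_i}\cap L$ lies in an open disc of $L$. Call a Hamiltonian \emph{local} if it is supported in one of the $V_i$.

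Every $G\in\cH$ is a product of local Hamiltonians. This is the fragmentation lemma \cite{Banyaga}, whose proof we recall. A connected group is generated by any neighbourhood of the identity, and inverses of local elements are local, so we may assume that $G$ is close to $0$. Take a partition of unity $(\rho_i)$ on $X_0$ subordinate to $(V_i)$, and put $S_i:=(\rho_1+\dots+\rho_i)G$. Then $G$ is the product of the Hamiltonians
\[ S_{i-1}^{-1}\#S_i=(\rho_iG)\circ\phi^t_{S_{i-1}}, \]
and the $i$th one is supported in $V_i$ if $G$ is small enough.

Now write $H'=H\#P_1\#\cdots\#P_r$ with each $P_j$ local. Choose $G_0$ close to $H$ so that all the $G_j:=G_0\#P_1\#\cdots\#P_j$, $0\le j\le r$, are non-degenerate. This is possible because each of these conditions on $G_0$ is open and dense. If $G_0$ is close enough to $H$, the segments from $H$ to $G_0$ and from $G_r$ to $H'$ consist of non-degenerate Hamiltonians.

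Join $G_{j-1}$ to $G_j$ by the path $G_{j-1}\#(\lambda P_j)$, $\lambda\in[0,1]$. If $P_j$ is supported in $V_i$, the flow of $\lambda P_j$ fixes every point outside $V_i$. Therefore
\[ Z\bigl(G_{j-1}\#(\lambda P_j)\bigr)\subset Z(G_{j-1})\cup(\overline{V_i}\cap L). \]
Since $Z(G_{j-1})$ is finite, this path is thin.
\end{proof}

\begin{lem}
\label{lem:energy}
Let $D=(H,J)$ be any datum, and let $U\subset L$ be an open set containing $Z(H)$. There are $\hbar>0$ and a neighbourhood $\cN$ of the constant homotopy at $D$ such that every strip $u$ for a homotopy in $\cN$ with $E(u)<\hbar$ satisfies $u(\R\times\{0\})\subset U$.
\end{lem}
\begin{proof}
Otherwise there are strips $u_n$, for homotopies converging to $D$, with $E(u_n)\to0$ and $u_n(s_n,0)\notin U$. Translate the strips and the homotopies so that $s_n=0$. The translated homotopies still converge to $D$, uniformly with all derivatives. The strips stay in a compact set, and no bubble can form since their energy tends to zero. Hence a subsequence converges in $C^\infty_{\mathrm{loc}}$ to a solution of energy zero for $D$ \cite[Chapter 4]{MS}. This solution is a chord of $H$ starting in $L\setminus U$, which contradicts $Z(H)\subset U$.
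\end{proof}

\subsection{Invariance of the simple homotopy type}

\begin{thm}
\label{thm:invariance}
For every regular datum $D$ we have $CF(D)\sim CM(f)$.
\end{thm}
\begin{proof}
Let $D_0=(H_0,J_0)$ be any datum with $H_0$ thin. We claim that $CF(D_-)\sim CF(D_+)$ for all regular data $D_\pm$ sufficiently close to $D_0$.

Choose an open set $U\supset Z(H_0)$ with a section $\sigma\colon U\to\widetilde L$. Take $\hbar$ and $\cN$ from Lemma \ref{lem:energy}, and put $\delta:=\hbar/4$. If $D_\pm$ are close enough to $D_0$, then $Z(H_\pm)\subset U$, the constant homotopies at $D_\pm$ lie in $\cN$, and by (F2) there is a regular homotopy in $\cN$ from $D_-$ to $D_+$ with $2\ell<\delta$. Let $\Phi$ be its chain map.

Give both complexes the bases $(x,\sigma(x(0)))$; other choices of lifts differ by moves (M1). If a strip has $u(\R\times\{0\})\subset U$, then $\sigma$ lifts this boundary path, so the strip contributes $\pm1$ to its matrix entry. Thus only strips with $u(\R\times\{0\})\not\subset U$ contribute to $d_\pm-\bar d_\pm$ and to $\Phi-\bar\Phi$. These have energy at least $\hbar$, so by \eqref{eq:energy} they raise the action by at least $\hbar-\ell>3\delta$. This is condition (b) of Proposition \ref{prop:criterion}, and (F3) is condition (a). The claim follows.

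Regular data are dense by (F1). The claim therefore assigns to each datum with thin Hamiltonian an equivalence class of based complexes, namely that of all nearby regular data, and this class is locally constant. By Lemma \ref{lem:path}, any regular $D$ is joined to the datum of (F4) by a path along which the Hamiltonian is thin. Hence $CF(D)\sim CM(f)$.
\end{proof}

\subsection{Realisation by a stable Morse function}
\label{sec:handles}
The last step is due to Damian \cite{Damian}; see also \cite{DRGReeb,Poder}. We include the argument because our complexes may have generators in any degree.

\begin{prop}
\label{prop:realise}
If $C\sim CM(f)$, then $\OP{rank}_\Lambda C\ge\OP{stabMorse}(L)$.
\end{prop}
\begin{proof}
Fix a sequence of moves from $CM(f)$ to $C$, and a number $c>\max|f|$. On $L\times\R^k\times\R^k$, with coordinates $(q,\xi,\eta)$, put
\[ F_0:=f(q)-|\xi|^2+|\eta|^2,\qquad W:=\{|F_0|\le c,\ |\xi||\eta|\le1\}. \]
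The gradient of $F_0$ for a product metric is non-zero along the side $\{|\xi||\eta|=1\}$ and tangent to it. So $W$ is a compact cobordism with product side and with lower end $L\times S^{k-1}\times D^k$. It contains all critical points of $F_0$. They give a handle decomposition of $W$ whose based complex is $CM(f)$ with degrees raised by $k$.

Take $k$ so large that all degrees occurring in the sequence of moves, when raised by $k$, lie between $3$ and $\dim W-3$. Then all intermediate levels are connected with fundamental group $\pi$. The handle lemmas used in the proof of the $s$-cobordism theorem \cite[Chapter 1]{Luck}, \cite{Milnor} now realise each move, away from the side of $W$:
\begin{itemize}
\item (M1) is a new choice of lift or orientation of a handle.
\item (M2) is a handle slide.
\item Adding a pair is the birth of two cancelling handles in a small ball.
\item To delete a pair $\{e,de\}$, note that the attaching sphere of $e$ has intersection number $1\in\Lambda$ with the belt sphere of $de$, and $0$ with the other belt spheres. By the Whitney trick, an isotopy makes it meet the former in one transverse point and miss the latter. The two handles then cancel, which replaces the complex by its quotient by the pair.
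\end{itemize}
We arrive at a decomposition of $W$ with $\OP{rank}_\Lambda C$ handles and the original product structure near the side. It comes from a Morse function with one critical point per handle, which can be taken equal to $F_0$ near $\partial W$. Extended by $F_0$ outside $W$, this function has no further critical points and is almost quadratic at infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $H\in\cH$ satisfy $\phi^1_H(L)=\phi(L)$, and choose $J$ so that $D=(H,J)$ is regular. The rank of $CF(D)$ is the number of contractible chords of $H$, which is at most $\#(L\cap\phi(L))$. By Theorem \ref{thm:invariance} and Proposition \ref{prop:realise}, this rank is at least $\OP{stabMorse}(L)$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:main}}
As in \cite{DRG}, we pass to the diagonal $\Delta$ in $(X\times X,\omega\oplus-\omega)$. It is orientable, and $w_2(\Delta)$ is the restriction of $\OP{pr}_1^*w_2(X)$, so it is relatively spin. The two components of a disc with boundary on $\Delta$ glue to a sphere $w$ in $X$. The disc has area $\omega(w)=0$ and Maslov index $2c_1(w)=0$. If $\phi$ is a non-degenerate Hamiltonian diffeomorphism of $X$, then $\mathrm{id}\times\phi$ is Hamiltonian, and the image of $\Delta$ under it meets $\Delta$ transversely, once for each fixed point of $\phi$. Theorem \ref{thm:main} gives the bound.\qed

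\end{document}
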